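\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathcal P}
\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\snd}{\mathrm{snd}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\msg}[1]{\mathit{#1}}

\title{Parameterized verification of synchronization in slowly
reconfigurable broadcast networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The synchronization problem asks whether some network of copies of a
broadcast protocol can bring all its nodes to target states. It is in
\PTIME\ when links change freely, but undecidable when only $k$ links may
change per step. Under that constraint, decidability was known only for
topologies of degree one.

We show that slow mobility can nevertheless be verified. On topologies of
any fixed degree, the least rate of link changes that allows
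synchronization can be approximated to any fixed precision in \PTIME, and
the least sufficient $k$ can be computed up to one. If every link must
carry $T$ messages before it breaks, synchronization is in \PTIME\ for all
fixed degrees and all fixed $T$, and undecidable for unbounded degree as
soon as $T\ge2$. On arbitrary topologies, it is decidable for every $k\ge0$
when nodes broadcast a bounded number of times, and also for static
networks with lossy broadcasts. The positive results follow from one
gluing theorem, which extends the reachability criterion for continuous
Petri nets to agents that keep their partners over several steps.
\end{abstract}

\section{Introduction}

Many distributed systems consist of an unknown number of identical,
anonymous agents. Parameterized verification seeks a single proof covering
all population sizes, and what can be decided depends on how the agents
communicate~\cite{GS92,Esp14}. In the ad hoc networks of Delzanno, Sangnier
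and Zavattaro~\cite{DSZ10}, the agents are the nodes of a graph, and a
message reaches all neighbours of its sender. The two basic questions are
whether, in some network, one node can reach a target state
(\emph{coverability}), and whether all nodes can be in target states
together (\emph{synchronization}).

Both problems are undecidable if the graph never changes. Both are in
\PTIME\ if it may change arbitrarily between two
broadcasts~\cite{DSZ10,DSTZ12,Fou15}. Later work on free reconfiguration
has addressed liveness~\cite{CMS19} and the size of
witnesses~\cite{BBM19}. For fixed graphs, decidable cases of coverability
have been obtained by restricting the topologies~\cite{DSZ10,DSZ11}, by
restricting the protocols~\cite{GSS24}, or by allowing message
losses~\cite{BBM19}.

Mobile networks lie between these extremes: links do change, but slowly
compared with communication. Balasubramanian, Bertrand and
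Markey~\cite{BBM18} modelled this by allowing $k$ link changes per step.
They showed that coverability is unaffected, whereas synchronization
becomes undecidable. They regained decidability in two situations. In the
first, the constraint is relaxed so far that it has no effect. In the
second, every node has at most one neighbour, so that the network is a
Petri net. We know of no other published decidable case. The difficulty
starts at degree two: lasting links then form arbitrarily long paths, and
finitely many counters no longer describe a configuration.

This paper overcomes that difficulty for every degree. Its results are the
following.
\begin{itemize}
\item On topologies of bounded degree, the least \emph{rate} of link
changes needed for synchronization is computable to any precision, in
\PTIME\ for fixed degree and precision. For each protocol and degree, this
settles the problem of~\cite{BBM18} for all values of $k\ge1$ except
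possibly one (Theorem~\ref{thm:rate} and Corollary~\ref{cor:k}).
\item Slowness can also be imposed link by link, by requiring that a link
carry $T$ messages before it breaks. Synchronization is then in \PTIME\ if
the degree is bounded or $T=1$, and undecidable in all other cases
(Theorems~\ref{thm:undec} and~\ref{thm:stable}).
\item With no restriction on topologies, the problem of~\cite{BBM18} is
decidable for every $k\ge0$ if each node broadcasts a bounded number of
times. It follows that synchronization is decidable in the static lossy
networks of~\cite{BBM19} (Theorem~\ref{thm:bounded} and
Corollary~\ref{cor:lossy}).
\end{itemize}

The positive results rest on Theorem~\ref{thm:glue}. Suppose that every
link carries a bounded number of messages, and relax the semantics by
letting a node continue a conversation with \emph{any} node that has
reached the same point of a similar conversation. This relaxation forgets
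the graph. The theorem says that it is exact, up to multiplying the
population.

For conversations of one message, this is essentially Fraca and Haddad's
characterization of reachability in continuous Petri nets~\cite{FH15},
which was applied to leaderless rendez-vous protocols in~\cite{BER21}.
Longer conversations lead to linear systems indexed by tuples of points in
time. Related systems with data are studied in~\cite{HL18,GHL23}. We
handle ours by a separation argument, made symmetric with Pestov's
fixed-point theorem~\cite{Pes98}.

\section{Broadcast networks with slow reconfiguration}

We recall the model, define three ways of measuring how fast the topology
changes, and relate two of them.

\subsection{Reconfigurable broadcast networks}

\begin{definition}
A \emph{broadcast protocol} $\PP=(Q,I,\Sigma,\Delta)$ has a finite set $Q$
of states, a set $I\subseteq Q$ of initial states, a finite alphabet
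$\Sigma$, and transitions
$\Delta\subseteq Q\times\{!a,?a\mid a\in\Sigma\}\times Q$.
\end{definition}

A \emph{configuration} is a nonempty finite simple undirected graph whose
nodes are labelled by states. In a \emph{communication step}, one node
takes a transition $!a$, each of its neighbours takes a transition $?a$,
and nothing else changes. The step is disabled if some neighbour has no
such transition. (For synchronization, one could equally send that
neighbour to a sink.) A \emph{reconfiguration step} changes any set of
links, possibly none, and keeps the labels.

An \emph{execution} starts with all labels in $I$ and alternates the two
kinds of steps. It \emph{synchronizes} in $F\subseteq Q$ if it ends with
all labels in $F$. We assume $I\cap F=\emptyset$, since otherwise a single
idle node synchronizes. We also take executions to begin and end with
communication steps. We write $B(\pi)$ for the number of broadcasts in an
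execution $\pi$, and $R(\pi)$ for the total number of link creations and
removals. The \emph{degree} of $\pi$ is the largest degree of a node in any
of its configurations.

\begin{theorem}[\cite{DSZ10,Fou15}]\label{thm:free}
Given $\PP$ and $F$, the existence of a synchronizing execution is
decidable in \PTIME.
\end{theorem}

\subsection{Natural measures of slowness}

\paragraph{Changes per step and on average.}
Following~\cite{BBM18}, an execution is \emph{$k$-constrained} if each
reconfiguration step changes at most $k$ links. The $0$-constrained
executions are the static ones.

\begin{definition}
For $d\ge1$, the \emph{rate} $\rho_d(\PP,F)$ is the infimum of
$R(\pi)/B(\pi)$ over the synchronizing executions $\pi$ of degree at most
$d$. It is $\infty$ if there are none.
\end{definition}

\paragraph{Lifetime of links.}
A \emph{connection} is a pair of nodes together with a maximal interval of
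communication steps during which they are linked. It \emph{carries} the
messages that these two nodes broadcast in the interval. It is
\emph{initial} if it includes the first step of the execution, and
\emph{final} if it includes the last one. A connection contributes one
creation to $R(\pi)$ unless it is initial, and one removal unless it is
final.

\begin{definition}
For $T\ge1$, an execution is \emph{$T$-stable} if every non-final
connection carries at least $T$ messages.
\end{definition}

This is in the spirit of $T$-interval connectivity~\cite{KLO10}, with time
measured by the two endpoints of the link. A connection that carries
nothing can be erased without increasing $R(\pi)$ or the degree. In
particular, $1$-stability does not affect synchronization.

\begin{example}
Consider a protocol with \emph{callers}, which run $!a\,!b\,?c$, and
\emph{callees}, which run $?a\,!c$. The targets are the ends of these two
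paths. Nobody can receive $b$, so a connection carrying $a$ must break
before it carries anything else. Hence no $2$-stable execution
synchronizes.

With $x$ callers and $y$ callees, every callee needs a removal and every
caller needs a creation. So $R\ge x+y$, while $B=2x+y$. In degree $d$ we
have $x\le dy$, and $d$ callers with one callee can synchronize with $d+1$
changes. Therefore $\rho_d=(d+1)/(2d+1)$.
\end{example}

\subsection{Comparing the measures}

The next lemma is a variant of the equivalence between $k$-constrained and
$k$-balanced executions in~\cite{BBM18}. We prove it because we need it to
preserve further restrictions.

\begin{lemma}\label{lem:avg}
Let $k\ge1$. There is a $k$-constrained synchronizing execution if and only
if there is a synchronizing execution with $R<kB$. This remains true if
both are required to respect given bounds on the degree and on the number
of broadcasts per node.
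\end{lemma}

\begin{proof}
A $k$-constrained execution has $R\le k(B-1)$. Conversely, take an
execution with $0<R<kB$; the case $R=0$ is trivial. Split each
reconfiguration into single changes, removals first, so that the degree
does not grow. This gives a sequence $a_1,\dots,a_\ell$ of broadcasts and
changes, where $a_1$ and $a_\ell$ are broadcasts.

Take $m$ groups of $k$ disjoint copies of the network. In round $j$, each
copy in group $g$ performs $a_{j-g+1}$, if that action exists. Call rounds
$\ell,\dots,m$ \emph{full}. A full round contains $kB$ broadcasts and
$kR\le k(kB-1)$ changes, all on different copies. So even after one
broadcast is taken out, it can be ordered into blocks made of a broadcast
and at most $k$ changes.

The other rounds contain a number of changes that does not depend on $m$.
For large $m$, we can assign a separate full round to each such change. If
the change precedes the full rounds, take an action $a_1$ out of the
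assigned round and perform it just before the change. If it follows them,
do the same with an action $a_\ell$. Every copy still performs its actions
in order, and there are never more than $k$ consecutive changes.\qed
\end{proof}

\section{Gluing local views}

We now describe an execution by what each node sees, and ask when a
collection of such views can be assembled into a network. The answer does
not depend on protocols, so we first state it abstractly.

\subsection{Views and gluings}

Fix a finite set of \emph{session types}. A type $x$ has a length
$|x|\ge1$ and describes a conversation between two \emph{sides}, $+1$ and
$-1$. A \emph{slot} is a pair $z=(x,i)$ with $1\le i\le|x|$. Each slot has
a sending side $\snd(z)\in\{+1,-1\}$.

\begin{definition}
A \emph{view} is a finite sequence of \emph{events}, each a broadcast or a
reception, together with a finite family of \emph{ports}. A port $p$ has a
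type $x_p$, a side $s_p$, and events $e_1<\dots<e_{|x_p|}$ of the view.
The event $e_i$ is a broadcast if and only if $\snd(x_p,i)=s_p$, and we say
that it \emph{carries} the slot $(x_p,i)$. Every reception belongs to
exactly one port. A broadcast may belong to any number of ports.
\end{definition}

Times are taken from $\mathbb T=\mathbb Q\setminus\{0\}$, which is
order-isomorphic to $\mathbb Q$. A \emph{timed session} is a pair $(x,t)$,
where $t$ is a strictly increasing tuple of $|x|$ times. A \emph{timing}
$\tau$ of a view assigns strictly increasing times to its events. It gives
each port $p$ a timed session $(x_p,\tau(p))$.

\begin{definition}
Let $M$ be a finite multiset of views. Choose a timing for each member,
separately for repeated members.
\begin{itemize}
\item The choice is a \emph{gluing} if every timed session is given to
equally many ports on the two sides.
\item It is a \emph{weak gluing} if, for every slot $(x,i)$ and time
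$\theta$, equally many ports of type $x$ on the two sides have their
$i$-th event at time $\theta$.
\end{itemize}
\end{definition}

In a gluing, ports can be paired for their whole duration. In a weak
gluing, a port may change partner at every message.

\begin{example}
Take one type of length two, with both messages sent by side $+1$. Let $u$
have four broadcasts and ports $(e_1,e_3)$ and $(e_2,e_4)$. Let $v$ have
four receptions and ports $(e_1,e_4)$ and $(e_2,e_3)$. Then $\{u,v\}$ has a
weak gluing. It has no gluing, since the ports of $u$ cross while those of
$v$ are nested. But $\{u,u,v,v\}$ has one: time the copies of $u$ by
$(1,5,6,7)$ and $(2,3,4,8)$, and those of $v$ by $(1,2,4,6)$ and
$(3,5,7,8)$.
\end{example}

\subsection{The gluing theorem}

Call $M$ \emph{balanced} if each type has equally many ports on the two
sides. For a set $Z$ of slots, an event is \emph{$Z$-first} if no earlier
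event of its view carries a slot of $Z$. It is \emph{$Z$-last} if no later
one does. We consider two conditions on $M$.
\begin{description}
\item[(First)] For every nonempty set $Z$ of slots carried in $M$, there is
a $Z$-first broadcast $e$ that carries a slot of $Z$, such that every slot
of $Z$ carried by $e$ is also carried by some $Z$-first reception in $M$.
\item[(Last)] The same holds with $Z$-last in place of $Z$-first.
\end{description}

\begin{theorem}\label{thm:glue}
For a finite nonempty multiset $M$ of views, the following are equivalent:
\begin{enumerate}
\item some positive multiple of $M$ has a gluing;
\item some positive multiple of $M$ has a weak gluing;
\item $M$ is balanced and satisfies (First) and (Last).
\end{enumerate}
\end{theorem}

The proof uses the following result of Pestov~\cite{Pes98}, a consequence
of Ramsey's theorem. Give the group of order automorphisms of $\mathbb Q$
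the topology of pointwise convergence, with $\mathbb Q$ discrete. Then
\emph{every continuous action of this group on a nonempty compact Hausdorff
space has a fixed point}.

\begin{proof}
Every gluing is a weak gluing, so (1) implies (2).

Assume (2). Summing over all times shows that $M$ is balanced. Given $Z$,
let $\theta$ be the least time at which a slot of $Z$ is carried. All
events at time $\theta$ are $Z$-first. Every slot carried at time $\theta$
is carried then on both sides, hence by a broadcast and by a reception.
This gives (First), and (Last) is symmetric.

Now assume (3), and suppose that no multiple of $M$ has a gluing. Then $M$
has at least one port. List $M$ as $v_1,\dots,v_m$ with repetitions, and
consider only the types that occur in $M$.

\paragraph{Step 1: an invariant order.}
Let $V$ be the rational vector space whose basis consists of all timed
sessions and $m$ further vectors $c_1,\dots,c_m$. Put $c_{m+1}=c_1$. For a
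timing $\tau$ of $v_j$, define
\[
 \langle j,\tau\rangle
 = c_j-c_{j+1}+\sum_{p\text{ port of }v_j}s_p\cdot(x_p,\tau(p)).
\]
No nontrivial nonnegative combination of these vectors is zero. Otherwise,
clearing denominators would give a nonempty multiset of timed views. The
coordinates $c_j$ would force every index $j$ to occur equally often in it,
and the other coordinates would make it a gluing.

By Zorn's lemma, the cone generated by these vectors extends to the
positive cone of a total order on $V$ that is compatible with addition and
positive scaling. Let $\mathcal O$ be the set of such orders in which every
$\langle j,\tau\rangle$ is strictly positive. Identifying orders with their
positive cones makes $\mathcal O$ a nonempty closed subset of $\{0,1\}^V$.

The order automorphisms of $\mathbb T$ act linearly on $V$, by moving times
and fixing each $c_j$. They permute the vectors $\langle j,\tau\rangle$, so
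they act on $\mathcal O$. This action is continuous because each vector
mentions finitely many times. By Pestov's theorem, some order in
$\mathcal O$ is preserved by all automorphisms. We fix this order and write
$|u|=\max(u,-u)$.

\paragraph{Step 2: one direction of time dominates.}
A \emph{difference} is a vector $(x,t')-(x,t)$. Let $W$ be the set of
$u\in V$ such that $|u|\le|w_1|+\dots+|w_n|$ for some differences
$w_1,\dots,w_n$. Define $W_-$ and $W_+$ in the same way, using only
differences whose times are all negative, respectively all positive. These
are convex subspaces: with any $w$ they contain every $u$ such that
$|u|\le|w|$. We claim that
\[
 W_-\ne W\quad\text{or}\quad W_+\ne W .
\]
Convex subspaces of a totally ordered space are comparable under inclusion.
By symmetry, suppose $W_+\subseteq W_-$. We show that $W_+\ne W$.

A \emph{slide} of the slot $(x,i)$ is a difference $(x,t')-(x,t)$ in which
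all times are positive, $t_i<t'_i$, and the other entries of $t$ and $t'$
agree. One can pass between any two increasing tuples of positive times by
moving one entry at a time. So every difference with positive times is a
sum of slides and negated slides.

Let $H$ be the group of automorphisms that fix every negative time. The
slides of a given slot form a single orbit of $H$. Choose one slide for
each slot. As they lie in $W_-$, their absolute values are bounded by some
$u\in W_-$ that mentions only negative times. Slides are nonzero, so $u>0$.
Since $H$ fixes $u$ and preserves the order, \emph{every} slide has
absolute value at most $u$.

For any $n$, a slide is a sum of $n$ slides of the same slot, obtained by
subdividing the interval from $t_i$ to $t'_i$. These have the same sign, by
invariance. So one of them has absolute value at most $u/n$. By invariance
again, so does every slide of that slot. It follows that $n|w|\le u$ for
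all $n$ and all $w\in W_+$. Thus $u\in W\setminus W_+$, which proves the
claim.

Reversing time exchanges $W_-$ with $W_+$, and (First) with (Last). We may
therefore assume that $W_-\ne W$.

\paragraph{Step 3: the contradiction.}
We work in the totally ordered quotient $V/W_-$, where every
$\langle j,\tau\rangle$ is nonnegative. All timed sessions of type $x$ with
only negative times have the same class $[x]$. Put
$\delta(x,t)=(x,t)-[x]$, which is zero if all times in $t$ are negative.

The automorphisms that preserve the set of negative times preserve $W_-$
and fix each $[x]$. They act transitively on the tuples of length $|x|$
whose first positive entry has index $i$. For such tuples, the sign of
$\delta(x,t)$ therefore depends only on the slot $(x,i)$. Call it
$\sigma(x,i)\in\{-1,0,1\}$.

Since $W_-\ne W$, some slot has nonzero sign. For each type that has such a
slot, select the one of largest index. Let $Z$ be the nonempty set of
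selected slots.

Let $\kappa_j=c_j-c_{j+1}+\sum_p s_p[x_p]$ be the class of
$\langle j,\tau\rangle$ for an entirely negative timing $\tau$. Each
$\kappa_j$ is nonnegative, and their sum is zero because $M$ is balanced.
So every $\kappa_j$ is zero.

Let $e$ be a $Z$-last event of some $v_j$. Choose $\tau$ so that $e$ is the
first event with positive time. Suppose that a port $p$ has
$\delta(x_p,\tau(p))\ne0$, and let $i$ be the index of its first event with
positive time. Then $Z$ contains a slot $(x_p,i')$ with $i'\ge i$. The
$i'$-th event of $p$ is not before $e$, and it is not after $e$ because $e$
is $Z$-last. So it is $e$, and $i'=i$. Consequently
\begin{equation}\label{eq:last}
 0\le\langle j,\tau\rangle=\sum_p s_p\,\delta(x_p,\tau(p)),
\end{equation}
where the sum ranges over the ports through which $e$ carries a slot of
$Z$. The term for a slot $z$ has sign $s_p\,\sigma(z)\neq0$.

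If $e$ is a reception carrying $z\in Z$, this sum has a single term, with
$s_p=-\snd(z)$. Hence $\snd(z)\sigma(z)<0$ for every $z\in Z$ carried by a
$Z$-last reception.

Finally, let $e$ be the broadcast given by (Last). The sum
in~\eqref{eq:last} is nonempty. Each of its terms has sign
$\snd(z)\sigma(z)$, for a slot $z$ that is also carried by a $Z$-last
reception. So all its terms are negative, a contradiction.\qed
\end{proof}

\subsection{Views of a protocol}

For a protocol $\PP$, a session type consists of a nonempty word over
$\Sigma\times\{+1,-1\}$ and two flags, \emph{initial} and \emph{final}. The
word lists the messages with their sending sides. The \emph{cost} of a type
is the number of flags that are not set.

The \emph{span} of a port is the interval of events from its first to its
last. It is extended to the beginning of the view if the type is initial,
and to the end if the type is final. A \emph{$\PP$-view} is a view such that
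\begin{itemize}
\item its events are the transitions of a path of $\PP$ from $I$ to $F$;
\item the messages of each port are those listed in its type;
\item every broadcast in the span of a port belongs to that port.
\end{itemize}
Its \emph{degree} is the largest number of spans containing a common event.
For a multiset $M$ of $\PP$-views, $B(M)$ is the number of broadcasts, and
$\cost(M)$ is the total cost of the types of the ports on side $+1$.

A synchronizing execution gives rise to such a multiset by \emph{cutting}.
Divide the messages carried by each connection into consecutive nonempty
pieces. Each piece gives a port to both endpoints, on opposite sides. Its
type is initial if it is the first piece of an initial connection, and
final if it is the last piece of a final connection. Each node then has a
$\PP$-view, whose degree is at most that of the execution. Timing events by
their step numbers is a gluing. The converse is as follows.

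\begin{lemma}\label{lem:real}
Let $M$ be a nonempty multiset of $\PP$-views of degree at most $d$ that
has a gluing. Then there is a synchronizing execution $\pi$ of degree at
most $d$ in which every node follows a view of $M$, and
$R(\pi)/B(\pi)\le\cost(M)/B(M)$. Each connection of $\pi$ carries the word
of a type occurring in $M$, and is final if that type is final.
\end{lemma}

\begin{proof}
Pair ports that have opposite sides and the same timed session. This
defines a multigraph on the members of $M$. It has no loop, since an event
cannot be both a broadcast and a reception.

We first remove parallel edges. Order the members of $M$, number the edges
$1,\dots,E$, and take copies of $M$ indexed by $\mathbb Z/(E+1)$. If edge
$a$ joins $u<v$, let it join copy $i$ of $u$ to copy $i+a$ of $v$. Paired
ports still have the same timed session, and any two views now share at
most one pair.

Use these views as nodes, and perform the broadcasts in order of time,
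breaking ties arbitrarily. For each pair of ports, keep the link present
from the step of its first message to the step of its last. Extend this
interval to the start or the end of the execution according to the flags.

A link of $u$ is present at a broadcast of $u$ exactly when that broadcast
lies in the span of the corresponding port, that is, when it belongs to the
port. The neighbours of $u$ are then exactly the nodes with a matching
reception. So every node performs its view in order, and the execution
synchronizes.

The links of $u$ present at any step correspond to spans with a common
event, so there are at most $d$ of them. Each pair of ports causes at most
as many changes as the cost of its type.\qed
\end{proof}

\section{Parameterized synchronization under slow reconfiguration}

\subsection{Undecidability for stable links on arbitrary topologies}

We first show that stability alone does not give decidability. A node with
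many neighbours can use its unexpired links as counters.

\begin{theorem}\label{thm:undec}
For every $T\ge2$, the existence of a $T$-stable synchronizing execution is
undecidable.
\end{theorem}

\begin{proof}
We reduce from halting of two-counter machines started with zero
counters~\cite{Min67}. There are three kinds of nodes. No node can receive
the message $\#$. Write $!P$ and $?P$ for $T-2$ consecutive broadcasts and
receptions of a message $\msg{pad}$. For $i\in\{1,2\}$ and $h\in\{0,1\}$, a
\emph{token} runs
\[
 !\#\ \ !\msg{open}_{i,h}\ !P\ ?\msg{tick}\ !\msg{close}_{i,h}\ \ !\#\ \
 ?\msg{go}\ !P\ !\msg{ok}\ \ !\#\ \ ?\msg{go}\ !P\ !\msg{ok}\ \ !\#,
\]
and a \emph{witness} runs
\[
 !\#\ \ ?\msg{tick}\ !P\ !\msg{rcpt}\ \ !\#\ \ !\msg{go}\ ?P\ ?\msg{ok}.
\]
The ends of these paths are target states.

A \emph{controller} broadcasts only $\msg{tick}$, starts with a tick, and
has self-loops receiving $\msg{pad}$. Its $j$-th \emph{phase} begins with
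its $j$-th tick. In that phase it accepts the messages $\msg{open}_{i,h}$
with $h\equiv j$ and $\msg{close}_{i,h}$ with $h\not\equiv j\pmod2$. It
requires exactly one $\msg{rcpt}$ after each of them, and accepts nothing
else.

Let $o_j(i)$ and $c_j(i)$ count the opening and closing messages for
counter $i$ in phase $j$. Each phase executes one instruction, with $c_j$
as the old counter values and $o_j$ as the new ones. The controller copies
values by accepting pairs made of a closing and an opening message. It
accepts one unpaired opening for an increment, and one unpaired closing for
a decrement. It accepts no closing for a counter that it guesses to be
zero. At the halting instruction it enters a last phase, in which it
accepts only closings and may stop in a target state. The simulation is
faithful provided that
\begin{equation}\label{eq:carry}
 c_1=0\qquad\text{and}\qquad c_{j+1}=o_j\text{ for all phases $j$ but the last.}
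\end{equation}

Suppose the machine halts. Use one controller, one token per opening, and
one witness per opening or closing. Link each token to the controller from
its opening to its closing. Link each witness to the controller from the
tick that starts its phase until its $\msg{rcpt}$. Afterwards, pair each
token with two witnesses in turn to exchange $\msg{go}$, the padding and
$\msg{ok}$. Every connection carries $T$ or $T+1$ messages, and all nodes
reach target states.

Conversely, take a $T$-stable synchronizing execution with $n$ tokens. A
node is isolated whenever it broadcasts $\#$. Call the events of a node
between two consecutive $\#$ a \emph{window}. A connection that carries an
event of a window starts and ends within that window. It therefore carries
at least $T$ of the window's events.

A window of the form $?a\ !P\ !a'$ has exactly $T$ events. So $a'$ is
received by exactly one node, the sender of $a$. This applies to every
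$\msg{ok}$. As each witness receives one $\msg{ok}$, there are $2n$
witnesses. It also applies to every $\msg{rcpt}$. Hence the controllers
receive $2n$ receipts, and so $2n$ openings and closings in total.

Now consider the first window of a token, which has $T+1$ events. A
connection that carries the opening or the closing also carries the tick.
Otherwise it would carry all $T$ broadcasts of the window, and a controller
would receive $\msg{open}_{i,h}$ and $\msg{close}_{i,h}$ in the same phase.
Only one connection carries this reception of the tick. So each of the $2n$
openings and closings is received at most once, and by the count above,
exactly once.

Thus a single controller receives both the opening and the closing of each
token, and ticks exactly once in between. Every controller therefore
satisfies~\eqref{eq:carry}. There is at least one controller, since the
other nodes need a tick. It reaches a target state, so the machine
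halts.\qed
\end{proof}

\subsection{Decidability results}

\paragraph{Bounded degree.}
In a \emph{continuous} Petri net, transitions may fire by fractional
amounts. Reachability in such nets is in \PTIME~\cite{FH15}. For a fixed
sequence of transitions, the amounts are subject to rational linear
constraints, so they can be chosen rational. Clearing denominators shows
that a marking is continuously reachable from the empty marking if and only
if some positive multiple of it is reachable in the usual semantics.

\begin{proposition}\label{prop:net}
Given $\PP$, $F$, $d$, a finite set $X$ of types and a rational $\theta>0$,
one can decide whether some multiset $M$ of $\PP$-views, of degree at most
$d$ and with types in $X$, has a gluing and satisfies
$\cost(M)<\theta B(M)$. The problem is in \PTIME\ when $d$ and the maximal
length of types are fixed.
\end{proposition}

\begin{proof}
These views are the runs of a finite automaton $\mathcal A$. Its state
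consists of a state of $\PP$ and a multiset of at most $d$ open ports. Each
open port is given by its type, its side and the number of its events
already read. The automaton starts in $I$, with the ports of initial type
open. To read an event, it does the following.
\begin{enumerate}
\item It takes a transition of $\PP$ and opens the non-initial ports that
begin with this event, keeping at most $d$ ports open.
\item It advances all open ports if the event is a broadcast, and exactly
one if it is a reception. The next letter of each advanced port must agree
with the event.
\item It closes the completed ports that are not final.
\end{enumerate}
It accepts if it is in $F$ and all remaining ports are complete.

We build a Petri net whose places are the states of $\mathcal A$ and two
places $\msg{credit}$ and $\msg{debt}$. Source transitions put a token on
an initial state of $\mathcal A$, and sink transitions remove one from an
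accepting state. A \emph{main} transition combines a broadcast transition
of $\mathcal A$, carrying slots $z_1,\dots,z_r$ with multiplicity, with $r$
reception transitions carrying $z_1,\dots,z_r$ respectively. It moves $r+1$
tokens accordingly.

Write $\theta=\alpha/\beta$ with positive integers. A main transition also
adds $\alpha$ tokens to $\msg{credit}$. For each $z_h$ of the form $(x,1)$,
it adds $\beta$ times the cost of $x$ to $\msg{debt}$. One last transition
removes a token from each of these two places.

We claim that $M$ exists if and only if the empty marking reaches a nonzero
marking supported on $\msg{credit}$. Given a gluing of $M$, create one
token per view and fire the broadcasts, with their paired receptions, in
order of time. Then remove these tokens and cancel the debt. What remains
is $\alpha B(M)-\beta\cost(M)>0$ tokens of credit.

Conversely, follow the individual tokens along such a firing sequence. They
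trace a multiset $M$ of views. Timing events by the positions of the
firings is a weak gluing, and the remaining credit gives
$\cost(M)<\theta B(M)$. By Theorem~\ref{thm:glue}, some multiple of $M$ has
a gluing, and it satisfies the same inequality.

It thus suffices to test whether one token of credit is continuously
reachable from the empty marking. The net has polynomial size when $d$ and
the lengths of types are fixed.\qed
\end{proof}

In degree at most $d$, a broadcast begins at most $d$ sessions. So every
balanced $M$ has $\cost(M)\le2d\,B(M)$, and the choice $\theta=2d+1$ imposes
no condition on nonempty multisets.

\begin{theorem}\label{thm:stable}
Given $\PP$, $F$, $d$ and $T$, one can decide whether there is a $T$-stable
synchronizing execution of degree at most $d$. For fixed $d$ and $T$, the
problem is in \PTIME.
\end{theorem}

\begin{proof}
Let $X$ be the set of types of length less than $2T$ that are final or have
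length at least $T$. In a $T$-stable execution, cut each non-final
connection into pieces of length between $T$ and $2T-1$. Cut each final
connection into pieces of length $T$, except that the last may be shorter.
This gives a gluing with types in $X$. Conversely, Lemma~\ref{lem:real}
turns any nonempty gluing with types in $X$ into a $T$-stable execution.
Apply Proposition~\ref{prop:net} with $\theta=2d+1$.\qed
\end{proof}

With Theorems~\ref{thm:free} and~\ref{thm:undec}, this classifies
synchronization for all values of $T$ and all degree bounds, finite or not.
We now return to the constraint of~\cite{BBM18}. Here cutting a connection
has a price, but it can be made arbitrarily small.

\begin{theorem}\label{thm:rate}
Given $\PP$, $F$, $d\ge1$ and a rational $\varepsilon>0$, one can decide
whether $\rho_d(\PP,F)$ is finite and, if so, compute a rational $r$ with
\[
 \rho_d(\PP,F)<r\le\rho_d(\PP,F)+\varepsilon .
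\]
For fixed $d$ and $\varepsilon$, this takes polynomial time.
\end{theorem}

\begin{proof}
Let $T=\lceil4d/\varepsilon\rceil$. Let $\rho'$ be the infimum of
$\cost(M)/B(M)$ over the nonempty multisets $M$ of $\PP$-views that have a
gluing, degree at most $d$, and types of length at most $T$. By
Lemma~\ref{lem:real}, $\rho_d\le\rho'$.

Take any synchronizing execution $\pi$ of degree at most $d$. Cut a
connection carrying $n\ge1$ messages into $\lceil n/T\rceil$ pieces of
length at most $T$. Each cut adds $2$ to the cost, so this connection adds
at most $2n/T$. All connections together carry at most $d\,B(\pi)$
messages. The resulting multiset therefore has cost at most
$R(\pi)+2d\,B(\pi)/T$. Hence $\rho'\le\rho_d+\varepsilon/2$.

Proposition~\ref{prop:net} decides whether $\rho'<\theta$. The test with
$\theta=2d+1$ tells whether $\rho'$ is finite. If it is, return the least
multiple $r$ of $\varepsilon/2$ with $\rho'<r$.\qed
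\end{proof}

\begin{corollary}\label{cor:k}
Consider $k$-constrained synchronization in degree at most $d$, for
$k\ge1$.
\begin{enumerate}
\item There is an algorithm that solves every instance with
$\rho_d(\PP,F)\ne k$.
\item For fixed $d$, one can decide in \PTIME\ whether some $k$ suffices
and, if so, compute $k'$ such that the least sufficient $k$ is $k'-1$ or
$k'$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:avg}, $k$ suffices if and only if $\rho_d<k$. For the
first item, answer no if $\rho_d=\infty$. Otherwise apply
Theorem~\ref{thm:rate} with $\varepsilon=1,\frac12,\frac14,\dots$ until
$r\le k$ or $r-\varepsilon\ge k$. For the second, take $\varepsilon=1$ and
$k'=\lceil r\rceil$.\qed
\end{proof}

\paragraph{Boundedly many broadcasts per node.}
We now drop the bound on the degree and instead bound how often a node
speaks. This covers, for instance, all protocols in which no broadcast
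transition lies on a cycle. Receptions remain unrestricted.

\begin{theorem}\label{thm:bounded}
Given $\PP$, $F$, $k\ge0$ and $b\ge1$, one can decide whether there is a
$k$-constrained synchronizing execution in which every node broadcasts at
most $b$ times.
\end{theorem}

\begin{proof}
A connection now carries at most $2b$ messages, so we may keep each
connection as a single piece. Let $X$ be the set of types of length at most
$2b$, restricted to those of cost zero if $k=0$. Let $\theta=\max(k,1)$.

By Lemmas~\ref{lem:avg} and~\ref{lem:real} and Theorem~\ref{thm:glue}, the
required execution exists if and only if there is a multiset $M$ of
$\PP$-views such that
\begin{itemize}
\item all types are in $X$, and each view has at most $b$ broadcasts;
\item $M$ is balanced and satisfies (First) and (Last);
\item $\cost(M)<\theta B(M)$.
\end{itemize}
We reduce this question to reachability in a vector addition system with
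states in which one counter can be tested for zero. That problem is
decidable~\cite{Rei08,Bon11}.

The system generates the members of $M$ one after another. It simulates the
automaton $\mathcal A$ of Proposition~\ref{prop:net} without the degree
bound, storing the open ports in counters. The only difficulty is that a
broadcast must advance \emph{all} open ports. We use $b+1$ banks of
counters, where bank $e$ holds the open ports after $e$ broadcasts of the
current view. At the next broadcast, the system takes ports from bank $e$
one at a time, advances them, and either closes them or puts them in bank
$e+1$. It does not touch bank $e$ again during this view.

At the end of the view, the system discards completed final ports from the
current bank and checks that all banks are empty. This certifies that no
port was left behind. The check is a zero test on a single counter that
stores the total content of the banks.

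Further counters accumulate the number of ports of each type and side, the
cost, and $\theta$ times the number of broadcasts. After the last view, the
system verifies balance and the strict inequality by cancelling these
counters against each other and discarding a positive surplus of the last
one.

It remains to check (First) and (Last). For each event, consider its kind,
the set of slots it carries, and the sets of slots carried before and after
it in its view. The two conditions depend only on which such quadruples
occur in $M$. There are finitely many quadruples, and the control state
maintains the set of those that occur.\qed
\end{proof}

\begin{remark}
The problem is Ackermann-hard already for $k=0$ and $b=2$. Let tokens run
$!\msg{inc}_i\ !\msg{dec}_i\ ?\msg{done}$. Let controllers simulate a
vector addition system with states by receiving these messages, and finish
by broadcasting $\msg{done}$. In a static synchronizing execution there is
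a controller, and it hears both messages of each neighbouring token. So it
performs a run from zero counters to zero counters. Conversely, a star
realizes any such run. The existence of such a run is
Ackermann-hard~\cite{CO21,Ler21}.
\end{remark}

\paragraph{Static networks with lossy broadcasts.}
In the lossy semantics of~\cite{BBM19}, the topology is fixed, but any
broadcast may be lost. The sender then takes its transition and no node
receives the message.

\begin{corollary}\label{cor:lossy}
Synchronization is decidable for static networks with lossy broadcasts.
\end{corollary}

\begin{proof}
We may assume that each node has at most one successful broadcast. Indeed,
replace a node that has $n\ge2$ of them by $n$ pairwise non-adjacent twins,
and link two nodes of the new graph whenever their originals were linked.
All twins take the same transitions as their original. For its $j$-th
successful broadcast, the $j$-th twin succeeds and the others lose the
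message.

Lost broadcasts are silent moves. If silent moves lead from $I$ to $F$, the
answer is yes. Otherwise, absorb them into the other transitions, as one
removes $\varepsilon$-transitions from a finite automaton. Then apply
Theorem~\ref{thm:bounded} with $k=0$ and $b=1$.\qed
\end{proof}

\section{Conclusion}

Once each link carries a bounded number of messages, the identity of a
node's partners has no influence on which populations of views can be
realized, up to scaling. This makes stable links decidable at every bounded
degree, and makes the rate of reconfiguration computable to any precision.
It also gives decidable cases on arbitrary topologies, including static
ones.

The method has limits. The algorithm of Corollary~\ref{cor:k}(1) need not
terminate when the rate equals $k$ exactly. Theorem~\ref{thm:glue}
preserves the proportions of views but not their number, so it does not
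cover networks with a unique leader. Its proof also gives no bound on the
multiple that is needed. It would be interesting to find such a bound, and
hence the size of the smallest synchronizing networks, and to determine the
complexity when $d$ and $T$ are part of the input.

\end{document}
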